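# Wiring the π-calculus to Linear Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakayori, Sangiorgi, Castellan and Clairambault have shown that the negative processes of their calculus AWπ, modulo barbed congruence, form a *relative* Seely category: products, arrows and exponentials are available only at strict types. We remove this restriction. Every negative type is a retract of a strict one. Once idempotents are split, the same processes, under the same equivalence, form a symmetric monoidal closed category with finite products in which every object has a cofree commutative comonoid. This is a Lafont category, and in particular a full Seely category. Cofreeness is new even for strict types. It rests on a unique-solution theorem for barbed congruence that assumes neither image-finiteness nor absence of divergence. We also prove that new objects cannot be avoided: the original category lacks some binary products, some arrows and some cofree commutative comonoids.

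## 1 Introduction

The π-calculus and denotational semantics both describe a program through its interactions with an environment. The first offers operational equivalences and algebraic laws. The second offers categorical structure, from which the interpretation of a language follows. One would like to find that structure on the processes themselves, with parallel composition plus hiding as composition and a branching-time equivalence as equality.

Sakayori, Sangiorgi, Castellan and Clairambault [14] do so for AWπ, an asynchronous calculus in which each input capability has a single owner. There, wires are identities for barbed congruence. The *negative* processes, which wait for a first message from the environment, form a symmetric monoidal category $\mathbf{Proc}^-$. The main structural theorem of [14] says that $\mathbf{Proc}^-$ is a relative Seely category.

The word "relative" marks a restriction. A non-empty interface is *strict* if it consists of one linear input name. The product $A\mathbin{\&}B$ is defined for strict $A$ and $B$, the arrow $A\multimap B$ for strict $B$, and $!A$ for strict $A$. Tensors and exponentials are not strict, so formulas such as
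$$A\multimap (B\otimes C),\qquad A\multimap{!B},\qquad {!A}\mathbin{\&}B,\qquad {!!A}$$
receive no interpretation. Whether the arrow and the exponential can be defined for all negative types is left open in [14, Section 8.2].

In this paper we settle this question and construct an unrestricted model. Let $\mathbf{Ret}$ be the category obtained from $\mathbf{Proc}^-$ by splitting idempotents. Its morphisms are still AWπ processes modulo barbed congruence, and it contains $\mathbf{Proc}^-$ as a full subcategory.

- **$\mathbf{Ret}$ is a Lafont category with finite products, hence a Seely category** (Theorem 14). On strict types, its products, arrows, dereliction and promotion are those of [14].
- **$\mathbf{Proc}^-$ is not a Seely category, whatever exponential is chosen** (Theorem 15). Products, arrows and cofree commutative comonoids already fail for the interface made of two linear unit channels.

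Products and arrows come from the ability of AWπ to transmit input capabilities. A process with several input names can receive all of them in one linear message, and that message can be held back until one of the names is used. This exhibits every interface as a retract of a strict one.

Cofreeness is harder. A morphism out of a comonoid is lifted to a server that splits its resource at each request. The order in which requests are served must be shown to be invisible, although such orders are visible in general. The lifting must also be shown to be unique, although a context can unfold the server indefinitely by internal steps. For the second point we insert into the context a *meter*, which makes the number of unfoldings an invariant of barbed bisimilarity.

**Plan of the paper.**

1. Section 2 recalls the calculus, and Section 3 collects the laws we need.
2. Section 4 proves the unique-solution theorem.
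3. Section 5 constructs the Lafont category.
4. Section 6 shows that the types of AWπ alone do not suffice.
5. Section 7 discusses related work. The appendices contain the deferred proofs.

## 2 Syntax and Reduction Semantics

We work in the extended calculus of [14, Section 7], without modification.

**Grammar.** Channel types, value types, values and processes are
$$\begin{aligned}
T&::=\mathsf iV\mid \mathsf oV\mid \mathsf{li}\,V\mid \mathsf{lo}\,V\\
V&::=\beta\mid T\mid V_1\times\dots\times V_n\mid V_1+V_2\\
v&::=x\mid \mathit{const}\mid (v_1,\dots,v_n)\mid \mathsf{inl}\,v\mid\mathsf{inr}\,v\\
P&::=\mathbf 0\ \big|\ (P\mid Q)\ \big|\ a(x).P\ \big|\ {!a(x).P}\ \big|\ p\langle v\rangle\ \big|\ (\nu a)P\\
&\qquad\big|\ \mathsf{let}\ (\tilde x)=v\ \mathsf{in}\ P\ \big|\ \mathsf{case}\ v\ \mathsf{of}\ \{\mathsf{inl}\,x\Rightarrow P,\ \mathsf{inr}\,y\Rightarrow Q\}.
\end{aligned}$$
Base types $\beta$, such as the unit type $1$, have constants and no operations. A channel name is an I-name (of type $\mathsf iV$ or $\mathsf{li}\,V$) or an O-name (of the dual type $\mathsf oV$ or $\mathsf{lo}\,V$). The restriction $(\nu a)$ binds and connects an I-name $a$ and its companion O-name $\bar a$. To *close off* a name is to restrict it together with an unused companion.

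**Types.** The *copyable* types are built from base types and types $\mathsf oV$ by products and sums. We refer to [14] for the typing rules. They satisfy subject reduction and enforce the following discipline.

- A non-copyable name is free in at most one component of a parallel composition. In particular, each I-name has at most one owner.
- In the body of a replication, every free name other than the parameter is copyable.
- Any name may be left unused. Names of the *linear* types $\mathsf{li}\,V$ and $\mathsf{lo}\,V$ are used at most once. A name $a:\mathsf iV$ remains available in the continuation of $a(x).P$.

All terms below are well typed.

**Reduction and barbed congruence.** Up to structural congruence $\equiv$, a reduction either resolves a $\mathsf{let}$ or a $\mathsf{case}$, or delivers a message $\bar a\langle v\rangle$ to an input at $a$ underneath $(\nu a)$. We write $\Rightarrow$ for a sequence of reductions.

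A process is *closed* if its only free names are success names $\omega$. It has the *barb* $\omega$ if it has an unguarded output at $\omega$, and the *weak barb* $\omega$ if some reduct has that barb. Barbed bisimilarity $\approx$ is the largest symmetric relation on closed processes in which barbs are matched by weak barbs and reductions by $\Rightarrow$. Two processes with the same typing are *barbed congruent*, $P\cong Q$, if $D[P]\approx D[Q]$ for every context $D$ that is closing for that typing. A context is *static* if it has the form $(\nu\tilde c)(R\mid[\cdot])$.

**Notations.** The *wire* $a\triangleright p$, for names of dual types, is $!a(x).p\langle x\rangle$; the replication is dropped if the names are linear. Internal choice is
$$P\oplus Q:=(\nu c)\big(\bar c\langle\mathsf{inl}\,\star\rangle\mid\bar c\langle\mathsf{inr}\,\star\rangle\mid c(z).\mathsf{case}\ z\ \mathsf{of}\ \{\mathsf{inl}\,x\Rightarrow P,\ \mathsf{inr}\,y\Rightarrow Q\}\big).$$

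An *interface* is a finite sequence of types of I-names, and $\bullet$ is the empty interface. We write $P:A\to B$ if $P$ is typed with O-names of the types dual to $A$ and I-names of the types in $B$. These I-names are the *ports* of $P$. Such a process has no success names. When we allow it a further free variable, we display that variable, as in $P_x$ or $P[x]$.

The composite $P;Q$ puts $P$ and $Q$ in parallel and connects the ports of $P$ to the O-names of $Q$. The tensor $P\otimes Q$ is parallel composition on disjoint names, and $\mathrm{id}$ is a parallel composition of wires.

## 3 Algebraic Laws

The lemmas of this section are proved in Appendix A. The first two adapt standard facts about π-calculi [16]. The third is the wire law of [14], for which we give a short proof covering the extended calculus.

**Lemma 1 (Context lemma).** *$P\cong Q$ if and only if $E[P\sigma]\approx E[Q\sigma]$ for every well-typed substitution $\sigma$ of values for names and every closing static context $E$.*

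**Lemma 2 (Inert steps).** *Let $U$ be closed. If $U\to U'$ by a $\mathsf{let}$, a $\mathsf{case}$, a communication on a linear channel, or a communication with a replicated input, then $U\approx U'$.*

By Lemma 1, inert steps also give laws for $\cong$. We silently erase unused restrictions and components that can never interact.

**Lemma 3 (Wires).**

1. *If $U=(\nu a)(\nu\tilde c)(a\triangleright p\mid Q)$ is closed and $p\neq\bar a$, then $U\approx(\nu\tilde c)\,Q\{p/\bar a\}$.*
2. *$(\nu b)(b\triangleright p\mid P)\cong P\{p/\bar b\}$, if $p\ne\bar b$.*
3. *$(\nu b)(a\triangleright\bar b\mid P)\cong P\{a/b\}$, if $a\neq b$ and $\bar b$ is not free in $P$.*

Hence $;$, $\otimes$ and $\mathrm{id}$ satisfy the laws of a symmetric monoidal category up to $\cong$, also in the presence of further free variables.

A process is *dormant* if its free names are channel names, it has no reduction, and it has no unguarded output at a free name.

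**Lemma 4 (Dormant processes).** *Let $Q$ be dormant, with all its free I-names among $\tilde b$. If $a\notin\tilde b$ and $x$ is fresh for $Q$, then*
$$(\nu\tilde b)(Q\mid a(x).P)\cong a(x).(\nu\tilde b)(Q\mid P).$$

Let $B$ be a process with I-names $a_1,\dots,a_n$ and O-names $p_1,\dots,p_n$ of the dual types. Its *states* are obtained by performing reductions, receiving values at the $a_i$, and releasing unguarded messages at the $p_i$. Each value $v$ received at $a_i$ adds $p_i\langle v\rangle$ to a multiset of *pending* messages, and releasing that message removes it. We call $B$ a *buffer* if in every state:

- the free names with an unguarded input are exactly the $a_i$, minus the linear ones already used;
- the unguarded outputs at free names form a sub-multiset of the pending messages;
- every pending message can be made unguarded by reductions.

**Lemma 5 (Buffers).** *A buffer is barbed congruent to $a_1\triangleright p_1\mid\dots\mid a_n\triangleright p_n$.*

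**Remark 6.** The order of inputs is observable in general. The law $a(x).b(y).P\cong b(y).a(x).P$, listed in Section 4 of the arXiv version of [14], can fail when $a$ is not linear. Take $P=x\langle\rangle$, in parallel with
$$\bar a\langle\bar c_1\rangle\mid\bar a\langle\bar c_2\rangle\mid c_1().\omega_1\langle\rangle\mid c_2().\omega_2\langle\rangle\mid(\bar b\langle\rangle\oplus\mathbf 0),$$
with all channels restricted. By receiving $\bar c_1$, the left-hand side reaches a state that has the weak barb $\omega_1$, lacks $\omega_2$, and can still lose $\omega_1$. On the right, a state that has $\omega_1$ and lacks $\omega_2$ has passed both inputs, so it cannot lose $\omega_1$. We make no use of this law.

## 4 Proof Technique: Unique Solutions

**Theorem 7 (Unique solution).** *Let $M_x:C\to C$ be any process with a further free variable $x:V$. For $Y:C\to\mathsf iV$ with port $a$, put*
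$$K[Y]:=a(x).(M_x;Y).$$
*If $g\cong K[g]$ and $h\cong K[h]$, then $g\cong h$.*

We would like to replace $g$ by $K^\ell[g]$, with $\ell$ so large that $g$ is never reached. However, the reductions that answer a challenge may depend on $\ell$. The meter bounds the number of unfoldings they use, independently of $\ell$.

### 4.1 The Meter

Fix fresh success names $\Omega=\{\omega_h,\omega_s,\omega_0,\omega_1,\omega_2\}$, and take indices $j$ modulo 3. Write $\mathsf{msg}\,x$, $\mathsf{halt}$ and $\mathsf{show}$ for the three forms of values of type $V+(1+1)$. Define
$$\begin{aligned}
\mathit{Loop}:={}&!k(c,p_0,p_1,p_2).\,c(z).\,\mathsf{case}\ z\ \mathsf{of}\\
&\quad\mathsf{msg}\,x\Rightarrow(\nu l_0l_1l_2)\Big(\bar b\langle x\rangle\mid\textstyle\prod_j{!l_j()}.(p_{j+1}\langle\rangle\oplus p_{j+2}\langle\rangle)\mid\bar k\langle c,\bar l_0,\bar l_1,\bar l_2\rangle\Big)\\
&\quad\mathsf{halt}\Rightarrow\omega_h\langle\rangle\\
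&\quad\mathsf{show}\Rightarrow\omega_s\langle\rangle\oplus p_0\langle\rangle\\[4pt]
\mathit{Met}:={}&(\nu k\,c\,l_0l_1l_2)\Big({!a(x)}.\bar c\langle\mathsf{msg}\,x\rangle\mid\mathit{Loop}\mid\textstyle\prod_j{!l_j()}.\omega_j\langle\rangle\\
&\qquad\qquad\qquad\mid\bar k\langle c,\bar l_0,\bar l_1,\bar l_2\rangle\mid\bar c\langle\mathsf{halt}\rangle\mid\bar c\langle\mathsf{show}\rangle\Big).
\end{aligned}$$

A *metered* process is a reduct of a closed process $E[\mathit{Met}]$, where $E$ is static and does not mention $\Omega$. Its *count* is the number of $\mathsf{msg}$ messages that the loop has consumed. It is *running* if neither $\mathsf{halt}$ nor $\mathsf{show}$ has been consumed. It is *showing* if $\mathsf{show}$ has been consumed and the ensuing choice is still open.

Counts never decrease, and they are frozen once the process stops running. For running $U$, we write $U^\circ$ for $U$ with the messages $\mathsf{halt}$ and $\mathsf{show}$ deleted.

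**Lemma 8.**

1. *Let $U\approx W$ be metered. If $U$ is running, or showing, then so is $W$, with the same count.*
2. *A running process reduces to a showing process with the same count.*
3. *If $U$ is running, the reductions of $U^\circ$ are exactly the $U^\circ\to U'^\circ$ with $U\to U'$ and $U'$ running. The weak barbs of $U^\circ$ are those of $U$ outside $\Omega$.*
4. *$\mathit{Met}^\circ\cong a\triangleright\bar b$.*

The proof is in Appendix B.

### 4.2 Proof of Theorem 7

By Lemma 1 it suffices to prove $E[g]\approx E[h]$ for a closing static context $E$. The substitution only instantiates channel names, and we leave it implicit. Rename the port of the hole to $b$, and put
$$F_0:=E[(\nu b)(\mathit{Met}\mid[\cdot])].$$

For $j\ge1$ and $F$ static, a reduction of $F[K^j[Y]]$ has one of two forms.

- It is a reduction of $F$ alone, leading to some $F'[K^j[Y]]$.
- It is the *delivery* of a message $\bar b\langle v\rangle$ to the hole. It leads to $F'[K^{j-1}[Y]]$, where $F'$ incorporates $M_v$.

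In both cases the same step is available, with the same $F'$, for every $Y$ and every $j\geq 1$. Call *frames* the contexts reachable from $F_0$ in this way.

Only the meter has the name $\bar b$, and it emits there once per increment of the count. So the total number of deliveries never exceeds the count. This gives:

$(*)$ If $F$ is a frame and $F[K^\ell[g]]\Rightarrow W$, where $W$ has count less than $\ell$, then $W\equiv F'[K^j[g]]$ for a frame $F'$ and some $j\ge1$. Moreover $F[K^\ell[h]]\Rightarrow F'[K^j[h]]$.

By hypothesis, $K^j[g]\cong g$ and $K^j[h]\cong h$ for all $j$. Let $\mathcal R$ consist of the pairs $(U^\circ,Z^\circ)$ such that $U$ and $Z$ are running and, for some frame $F$,
$$U\approx F[g],\qquad Z\approx F[h].$$
We show that $\mathcal R$ is a barbed bisimulation. By symmetry, we consider only challenges from the left.

*Reductions.* Let $U\to U'$, with $U'$ running and of count $n$, and take $\ell>n$. Since $U\approx F[K^\ell[g]]$, we have $F[K^\ell[g]]\Rightarrow W\approx U'$ for some $W$. By Lemma 8(1), $W$ is running and has count $n$.

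Take $F'$ and $j$ from $(*)$, so that $U'\approx F'[g]$. Since $Z\approx F[K^\ell[h]]$, there is $Z'$ with
$$Z\Rightarrow Z'\approx F'[K^j[h]]\approx F'[h].$$
The meter in $F'$ is running, so $Z'$ is running by Lemma 8(1). Hence $Z^\circ\Rightarrow Z'^\circ$ and $U'^\circ\mathrel{\mathcal R}Z'^\circ$.

*Barbs.* Let $U^\circ$ have the barb $\omega$, let $n$ be the count of $U$, and take $\ell>n$. By Lemma 8(2), $U\Rightarrow U_1$, where $U_1$ is showing, has count $n$, and still has the barb $\omega$. Thus $F[K^\ell[g]]\Rightarrow W_1\approx U_1$, and $W_1$ is showing with count $n$.

Now $W_1\Rightarrow W_2$ for some $W_2$ with the barb $\omega$, and the count of $W_2$ is still $n$. By $(*)$, this barb belongs to the frame, and so $F[K^\ell[h]]$ has the weak barb $\omega$. Then so does $Z$, and so does $Z^\circ$ by Lemma 8(3).

We conclude that $F_0[g]^\circ\approx F_0[h]^\circ$. Lemmas 8(4) and 3(3) turn this into $E[g]\approx E[h]$. ∎

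## 5 A Lafont Category of Processes

### 5.1 The Category of Negative Processes

A process $P:A\to B$ is *negative* if it is barbed congruent to a dormant one. The category $\mathbf{Proc}^-$ of [14] has interfaces as objects and negative processes, up to $\cong$ and renaming, as morphisms. It is symmetric monoidal. Its unit $\bullet$ is terminal, the unique map being $\mathbf 0$. The *strict* objects are $\bullet$ and the interfaces $\mathsf{li}\,V$.

For $f:C\to\mathsf{li}\,V$ with port $c$, put $f[x]:=(\nu c)(f\mid\bar c\langle x\rangle)$. This is a process $C\to\bullet$ with a further variable $x:V$.

**Lemma 9.** *The map $f\mapsto f[x]$ is a bijection, natural in $C$, from $\mathbf{Proc}^-(C,\mathsf{li}\,V)$ to the $\cong$-classes of processes $P_x:C\to\bullet$.*

*Proof.* The inverse sends $P_x$ to $c(x).P_x$. Lemma 2 gives $(c(x).P_x)[x]\cong P_x$. Taking $f$ dormant, Lemmas 4 and 3 give $c(x).f[x]\cong f;\mathrm{id}\cong f$. Naturality is $(g;f)[x]\equiv g;f[x]$. ∎

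By Lemmas 1 and 2, a process with a variable of sum type amounts to a pair of processes, and a variable of product type amounts to a list of variables. We thus recover the products and arrows of [14]. For $A=T_1,\dots,T_n$, they are
$$\mathsf{li}\,V\mathbin{\&}\mathsf{li}\,V'=\mathsf{li}(V+V'),\qquad A\multimap\mathsf{li}\,V=\mathsf{li}(T_1^\perp\times\dots\times T_n^\perp\times V).$$
We write $\Lambda$ for currying.

### 5.2 Retracts, Products and Closure

For $A=T_1,\dots,T_n$, let $S_A:=\mathsf{li}(T_1\times\dots\times T_n)$, where the empty product is $1$.

**Lemma 10.** *In $\mathbf{Proc}^-$, every object $A$ is a retract of the strict object $S_A$.*

*Proof.* Define $s:A\to S_A$ and $r:S_A\to A$ by
$$s:=c(z_1,\dots,z_n).\textstyle\prod_i z_i\triangleright p_i,\qquad r:=(\nu k\,b_1\dots b_n)\Big(\prod_i R_i\mid k().\bar c\langle b_1,\dots,b_n\rangle\Big).$$
Here $k:\mathsf i1$, $b_i:T_i$, and
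$$R_i:=a_i(x).(\bar k\langle\rangle\mid\bar b_i\langle x\rangle),$$
replicated when $T_i$ is not linear. Both processes are dormant.

We check that $s;r=(\nu c)(s\mid r)$ is a buffer. The $R_i$ provide the inputs at the $a_i$. A value received at $a_i$ is placed on $\bar b_i$, and can leave only through the wire $b_i\triangleright p_i$. There are no other outputs at free names. Finally, as soon as any value has been received, a message on $\bar k$ has been emitted. The communications on $k$ and $c$ can then install all the wires $b_i\triangleright p_i$, after which any pending message can be emitted.

Lemma 5 gives $s;r=\mathrm{id}_A$. ∎

Let $\mathbf{Ret}$ be the idempotent completion of $\mathbf{Proc}^-$. Its objects are pairs $(A,e)$ with $e:A\to A$ idempotent. A morphism $(A,e)\to(B,e')$ is an $f:A\to B$ with $f=e;f;e'$, and the identity of $(A,e)$ is $e$. The tensor is computed componentwise. We identify $A$ with $(A,\mathrm{id})$.

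By Lemma 10, each $X=(A,e)$ is a retract of $S_A$, with idempotent $\rho_X:=r;e;s$.

**Theorem 11.** *$\mathbf{Ret}$ is symmetric monoidal closed and has finite products.*

*Proof.* We use two elementary facts. First, a natural transformation between presheaves that is bijective at an object is bijective at its retracts. So the terminal object, products and arrows that exist in $\mathbf{Proc}^-$ keep their universal properties in $\mathbf{Ret}$. Second, when idempotents split, a retract of a representable presheaf is representable: one splits the idempotent supplied by the Yoneda lemma.

Let $X=(A,e)$ and $Y=(B,e')$. The presheaf $\mathbf{Ret}(-,X)\times\mathbf{Ret}(-,Y)$ is a retract of
$$\mathbf{Ret}(-,S_A)\times\mathbf{Ret}(-,S_B)\simeq\mathbf{Ret}(-,S_A\mathbin{\&}S_B).$$
Likewise $\mathbf{Ret}(-\otimes X,Y)$ is a retract of $\mathbf{Ret}(-\otimes A,S_B)\simeq\mathbf{Ret}(-,A\multimap S_B)$. Both are therefore representable, by
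$$X\mathbin{\&}Y=(S_A\mathbin{\&}S_B,\ \rho_X\mathbin{\&}\rho_Y),\qquad X\multimap Y=(A\multimap S_B,\ e\multimap\rho_Y).\qquad∎$$

### 5.3 The Exponential Modality

From now on, "comonoid" means commutative comonoid. Since $\bullet$ is terminal, counits are $\mathbf 0$ and every morphism preserves them. A comonoid $!X$ with a map $\mathsf{der}:{!X}\to X$ is *cofree* if every map $f$ from a comonoid to $X$ equals $h;\mathsf{der}$ for a unique comonoid morphism $h$.

We use the following processes:
$$\begin{aligned}
d&:=a_1\triangleright p\mid a_2\triangleright p&&:\ \mathsf iV\to\mathsf iV\otimes\mathsf iV\\
\mathsf{der}&:=c(x).p\langle x\rangle&&:\ \mathsf iV\to\mathsf{li}\,V\\
\mathsf{put}_x&:=p\langle x\rangle\mid a\triangleright p&&:\ \mathsf iV\to\mathsf iV.
\end{aligned}$$
By Lemma 3(2), $(\mathsf iV,d)$ is a comonoid. The composite $g;\mathsf{put}_x$ is the server $g$ with one extra request $x$. We say that $g$ *follows* $M_x$ if
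$$g;\mathsf{put}_x\cong M_x;g.$$

**Lemma 12.** *Let $M_x:C\to C$, with $x:V$.*

1. *Up to $\cong$, at most one negative $g:C\to\mathsf iV$ follows $M_x$.*
2. *If $M_x;M_y\cong M_y;M_x$, then such a $g$ exists.*

*Proof.* (1) The process $a(x).\mathsf{put}_x$ is a buffer. Taking $g$ dormant and using Lemma 4,
$$g\cong g;(a(x).\mathsf{put}_x)\cong a(x).(g;\mathsf{put}_x)\cong a(x).(M_x;g).$$
Theorem 7 applies.

(2) Let $\tilde p$ be the O-names of $M_x$ and $c_1,\dots,c_n$ its ports. Put
$$h:=(\nu k)\Big(\bar k\langle\tilde p,a\rangle\mid{!k(\tilde p,a)}.\,a(x).(\nu c_1\dots c_n)\big(M_x\mid\bar k\langle\bar c_1,\dots,\bar c_n,a\rangle\big)\Big).$$
This is well typed, since $\bar k$ is the only free name of the replicated body other than its parameters. The process $h$ performs a deterministic sequence of inert steps and becomes dormant, so it is negative. On then receiving $w$ at $a$, it becomes $M_w;h$ up to $\equiv$.

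For closing static $E$, Lemma 3(1) and a renaming give $E[h;\mathsf{put}_v]\approx E[h\mid\bar a\langle v\rangle]$. By Lemma 1, it remains to show that the relation $\mathcal R$ of all closed pairs
$$U=E[H\mid\bar a\langle v\rangle],\qquad W=E[M_v;h]$$
is contained in $\approx$. Here $E$ is static and $H$ is $h$ or a reduct of $h$.

We have $U\Rightarrow W$, and every barb of $U$ is a barb of $W$. Consider a reduction $U\to U'$.

- A reduction of $E$ alone is copied by $W$.
- An internal step of $H$ needs no answer.
- If $H$ receives the displayed message, then $U'\equiv W$.
- Otherwise $H$ receives another message, and $E\equiv E'[\bar a\langle w\rangle\mid[\cdot]]$. Put $E'':=E'[M_w;[\cdot]]$. Then $U'\equiv E''[h\mid\bar a\langle v\rangle]$, while
$$W\Rightarrow E'[M_v;M_w;h]\approx E'[M_w;M_v;h]\equiv E''[M_v;h].$$

Now suppose $U\mathrel{\mathcal R}W\approx Z$. By the cases above, every challenge from $U$ is answered by $Z$ within $(\mathcal R{\approx})\cup{\approx}$. Every challenge from $Z$ is answered within $\approx$, because $U\Rightarrow W$. So $(\mathcal R{\approx})\cup{\approx}$, together with its inverse, is a barbed bisimulation. ∎

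**Theorem 13.** *In $\mathbf{Ret}$, $(\mathsf iV,d,\mathsf{der})$ is the cofree comonoid on $\mathsf{li}\,V$.*

*Proof.* Let $(C,e)$ be a comonoid with comultiplication $\delta$, and let $f:(C,e)\to\mathsf{li}\,V$. Put
$$M_x:=\delta;(f[x]\otimes\mathrm{id}).$$
Coassociativity and commutativity give (a) and (b) below. The counit law gives (c). The equations $\delta=e;\delta=\delta;(e\otimes e)$ give (d).

- (a) $M_x;M_y\cong M_y;M_x$.
- (b) $\delta;(M_x\otimes\mathrm{id})\cong M_x;\delta\cong\delta;(\mathrm{id}\otimes M_x)$.
- (c) $M_x;\mathbf 0\cong f[x]$.
- (d) $e;M_x\cong M_x\cong M_x;e$.

By Lemmas 2 and 3, $\mathsf{put}_x\cong d;(\mathsf{der}[x]\otimes\mathrm{id})$. Hence (b) and (c) also hold with $d,\mathsf{put}_x,\mathsf{der}$ in place of $\delta,M_x,f$.

*Uniqueness.* If $g$ is a comonoid morphism with $g;\mathsf{der}=f$, then
$$g;\mathsf{put}_x\cong g;d;(\mathsf{der}[x]\otimes\mathrm{id})\cong\delta;(f[x]\otimes g)\cong M_x;g.$$
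So $g$ follows $M_x$, and Lemma 12(1) applies.

*Existence.* By (a) and Lemma 12(2), some negative $h$ follows $M_x$. By (d), $e;h$ follows $M_x$ too. Thus $e;h=h$, and $h$ is a morphism of $\mathbf{Ret}$. Next,
$$(h;\mathsf{der})[x]\cong h;\mathsf{put}_x;\mathbf 0\cong M_x;h;\mathbf 0\cong M_x;\mathbf 0\cong f[x],$$
so $h;\mathsf{der}=f$ by Lemma 9.

It remains to prove $h;d=\delta;(h\otimes h)$. We merge the two ports, using the maps of [14]
$$\begin{aligned}
m&:={!c(z)}.\mathsf{case}\ z\ \mathsf{of}\ \{\mathsf{inl}\,x\Rightarrow p_1\langle x\rangle,\ \mathsf{inr}\,x\Rightarrow p_2\langle x\rangle\}&&:\ \mathsf iV\otimes\mathsf iV\to\mathsf i(V+V),\\
m'&:={!a_1(x)}.p\langle\mathsf{inl}\,x\rangle\mid{!a_2(x)}.p\langle\mathsf{inr}\,x\rangle&&:\ \mathsf i(V+V)\to\mathsf iV\otimes\mathsf iV.
\end{aligned}$$
The composite $m;m'$ tags each value and then removes the tag. It is a buffer, so $m;m'=\mathrm{id}$. It therefore suffices to prove that
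$$G_1:=h;d;m\qquad\text{and}\qquad G_2:=\delta;(h\otimes h);m$$
are equal.

By Lemmas 2 and 3, both $m;\mathsf{put}_{\mathsf{inl}\,x}$ and $(\mathsf{put}_x\otimes\mathrm{id});m$ are congruent to $p_1\langle x\rangle\mid m$. Using (b), we get
$$\begin{aligned}
G_1;\mathsf{put}_{\mathsf{inl}\,x}&\cong h;d;(\mathsf{put}_x\otimes\mathrm{id});m\cong h;\mathsf{put}_x;d;m\cong M_x;G_1,\\
G_2;\mathsf{put}_{\mathsf{inl}\,x}&\cong\delta;((h;\mathsf{put}_x)\otimes h);m\cong\delta;(M_x\otimes\mathrm{id});(h\otimes h);m\cong M_x;G_2.
\end{aligned}$$
The same holds for $\mathsf{inr}\,x$, by the other half of (b). By Lemmas 1 and 2, both $G_1$ and $G_2$ therefore follow
$$M'_z:=\mathsf{case}\ z\ \mathsf{of}\ \{\mathsf{inl}\,x\Rightarrow M_x,\ \mathsf{inr}\,x\Rightarrow M_x\}.$$
Lemma 12(1) gives $G_1=G_2$. ∎

A *Lafont category* is a symmetric monoidal closed category in which every object has a cofree comonoid [9]. If it has finite products, the induced comonad makes it a Seely category; see [1] and [10, Chapter 7].

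**Theorem 14.** *$\mathbf{Ret}$ is a Lafont category with finite products, and hence a Seely category. On strict objects, its products, arrows, exponential, dereliction and promotion are those of [14].*

*Proof.* By Theorem 11, only the cofree comonoids remain to be found. Let $\mathbf{Com}$ be the category of comonoids of $\mathbf{Ret}$. Idempotents split in $\mathbf{Com}$: an idempotent comonoid morphism $e'$ on $((C,e),\delta)$ is split by $((C,e'),\,e';\delta)$.

For $X=(A,e)$, consider the presheaf $\mathbf{Ret}(-,X)$ on $\mathbf{Com}$. It is a retract of $\mathbf{Ret}(-,S_A)$, which is representable by Theorem 13. So it is representable, by
$$!X=({!S_A},\ {!\rho_X}),\qquad\text{where } {!\,\mathsf{li}\,V}=\mathsf iV.$$

In the second claim only promotion needs checking, and the cases involving $\bullet$ are degenerate. In [14] the promotion of $f:\mathsf iV'\to\mathsf{li}\,V$ is $g={!a(x)}.f[x]$. Here $M_x\cong f[x]\mid\mathrm{id}$. By Lemmas 2 and 3, $g;\mathsf{put}_x\cong f[x]\mid g\cong M_x;g$. So $g$ follows $M_x$, and it is the lifting of $f$ given by Theorem 13. ∎

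In particular, the cartesian closed Kleisli category of [14] is a full subcategory of the Kleisli category of $\mathbf{Ret}$.

## 6 Expressiveness: Types Alone Do Not Suffice

In this section $\bot:=\mathsf{li}\,1$ and $A:=\bot\otimes\bot$.

**Theorem 15.** *In $\mathbf{Proc}^-$ there is no product of $A$ and $\bot$, no cofree comonoid on $A$, and no arrow object $\bot\multimap A$.*

Write $S=S_A$ and $\rho=r;s$. In $\mathbf{Ret}$ the three objects are
$$X_{\&}=(S\mathbin{\&}\bot,\ \rho\mathbin{\&}\mathrm{id}),\qquad X_!=({!S},\ {!\rho}),\qquad X_\multimap=(\bot\multimap S,\ \mathrm{id}\multimap\rho).$$
Universal properties pass to retracts, and the comonoid $X_!$ is a retract of the comonoid $!S$ of $\mathbf{Proc}^-$. So an interface with one of the three universal properties would be isomorphic to the corresponding $X$. We show that no interface is.

### 6.1 Tests and Clients

A *test* of $X$ is a morphism $t:\bot\to X$, and a *client* is a morphism $u:X\to\bot$. The test *fires* when it emits on its O-name. We say that $u$ *passes* $t$ if $t;u$ may fire after its port is triggered. We leave this trigger implicit when describing clients.

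Write $u\le u'$ if $u'$ passes every test that $u$ passes. Two clients are *equivalent* if each is below the other. A client is *minimal* if it is minimal among the clients that pass some test. These notions respect $\cong$ and are invariant under isomorphism.

Let $C$ be an interface. The *shape* of a value is the value with its names and constants erased. A *kind* $\kappa$ is a port of $C$ together with the shape of a value that the port carries. Every port has at least one kind.

The client $u_\kappa$ sends one message of kind $\kappa$, with fresh, closed-off names. The test $t_\kappa$ receives one message and fires if it has kind $\kappa$. It is *passive*: it never uses the names it receives.

**Lemma 16.**

1. *If $u$ can send messages of kinds $\kappa_1,\dots,\kappa_n$ in one run without help from the test, then $u\ge u_{\kappa_1}\mid\dots\mid u_{\kappa_n}$.*
2. *A client $u$ passes $t_\kappa$ if and only if $u\ge u_\kappa$. The $u_\kappa$ are pairwise incomparable, and up to equivalence they are the minimal clients.*
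3. *Suppose $u$ passes $t$ by a run in which all messages on the ports have the same kind $\kappa$. Then some client passes $t$ and no $t_{\kappa'}$ with $\kappa'\ne\kappa$.*

*Proof.* (1) A run against the $u_{\kappa_i}$ can be replayed against $u$. Indeed, replacing the closed-off names and the constants by those that $u$ sends preserves reductions.

(2) The equivalence follows from (1), since $t_\kappa$ is passive. A dormant test fires only after a first message, which the client must send without help. So every client that passes a test lies above some $u_\kappa$. Finally, $u_\kappa$ passes $t_{\kappa'}$ only if $\kappa=\kappa'$.

(3) Put in front of $u$ a filter that forwards the messages of kind $\kappa$ and drops the others. ∎

### 6.2 Products and Exponentials

A request to $\rho$ creates a *relay*. At most two unit messages, with labels 1 and 2, travel through the relay from the client to the test. The test hears of the relay only after one of them has been sent. No name of the client reaches the test, and nothing travels back.

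Tests and clients of $(B,e)$ satisfy $t;u=t;e;u$, so they interact through the idempotent. Through $\rho\mathbin{\&}\mathrm{id}$, a client either opens one relay or sends a single unit message, which we label 3. Through ${!\rho}={!c(w)}.\rho[w]$, it opens any number of relays. What a client has sent in a firing run is thus described by an element $\mu$ of a poset.

- For $X_{\&}$, the poset is $\{1,2,12,3\}$, with $1<12$ and $2<12$ as the only strict inequalities.
- For $X_!$, it consists of the non-empty finite multisets of non-empty subsets of $\{1,2\}$. Here $\mu\le\mu'$ if some injection maps each member of $\mu$ to a superset in $\mu'$. The minimal elements are $1:=[\{1\}]$ and $2:=[\{2\}]$.

Let $u_\mu$ send exactly $\mu$, and let $t_\mu$ fire after receiving $\mu$, both composed with the idempotent. Then $u_\mu$ passes $t_{\mu'}$ if and only if $\mu'\le\mu$.

Communication goes one way. So a firing run splits into a run of the client that sends some $\mu$, and a run of the idempotent and the test that fires on $\mu$. Conversely, two such runs can be joined, with extra messages left unread. Hence
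$$u\text{ passes }t\iff\text{for some }\mu,\ u\text{ passes }t_\mu\text{ and }u_\mu\text{ passes }t.\tag{D}$$

It follows that $u$ passes $t_\mu$ if and only if $u\ge u_\mu$. It also follows that the minimal clients are the $u_i$ with $i$ minimal in the poset.

Suppose that an interface $C$ is isomorphic to one of these two objects, and transport tests and clients to $C$. By Lemma 16(2), $C$ has exactly one kind $\kappa_i$ for each minimal $i$. Moreover $u_{\kappa_i}$ is equivalent to $u_i$, and $t_{\kappa_i}$ and $t_i$ are passed by the same clients.

**Proof of Theorem 15 for the product.** The interface $C$ is not a single linear port. Otherwise, by Lemma 16(3), some client would pass $t_{12}$ without passing both $t_1$ and $t_2$.

So $C$ has several ports, or a single non-linear port. In either case a client can send $\kappa_3$ together with $\kappa_j$, for some $j\in\{1,2\}$. The passive test that waits for these two kinds is then passed by some client, and by (D) it is passed by some $u_\mu$. This $u_\mu$ passes both $t_3$ and $t_j$. But no $\mu$ lies above both $3$ and $j$. ∎

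**Proof of Theorem 15 for the exponential.** A *point* of $X$ is a morphism $\bullet\to X$. A process whose only free name has type $!S=\mathsf i(\bot\times\bot)$ never acquires a free O-name. It can only consume messages that nobody else could receive, so it is congruent to $\mathbf 0$. Hence $X_!$ has a single point, and so does $C$.

Let $\mu$ be $[\{1,2\}]$ or $[\{1\},\{2\}]$, and take a run over $C$ in which $u_\mu$ passes $t_\mu$. By Lemma 16(3), both kinds appear on the ports. So the client $u_*:=u_{\kappa_1}\mid u_{\kappa_2}$ is well typed, and it passes the passive test $t_*$ that waits for both kinds.

Closing off the O-name of $t_\mu$ gives a point, which is congruent to $\mathbf 0$. A context can observe that both kinds appear, by means of forwarders that report what they forward. Therefore $u_\mu$ also sends both kinds against $\mathbf 0$. By Lemma 16(1), $u_\mu\ge u_*$ for both choices of $\mu$.

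By (D), there is $\mu'$ such that $u_*$ passes $t_{\mu'}$ and $u_{\mu'}$ passes $t_*$. Then $\mu'$ lies below both $[\{1,2\}]$ and $[\{1\},\{2\}]$, so it is 1 or 2. But neither $u_{\kappa_1}$ nor $u_{\kappa_2}$ passes $t_*$. ∎

### 6.3 Arrows

The morphisms $B\to X_\multimap$ are the $\Lambda(P;s)$ with $P:B\otimes\bot\to A$ negative. Once a request has been made, $P$ interacts with the client through three unit messages only. It may receive the labels 1 and 2, and it may emit one *answer*.

An *observer* of $X$ is a morphism $o:X\otimes\bot\to\bot$, that is, a client with its own O-name to fire on. A point $q$ *satisfies* $o$ if $(q\otimes\mathrm{id});o$ may fire after being triggered. We need four facts about $X_\multimap$.

- **(F1)** Let $u_i$ send label $i$ and ignore the answer. A client that passes a test sends a first label without help, so $u_1$ and $u_2$ are the minimal clients, and they are incomparable. Let $t_{12}$ fire after both labels and never answer. Some client passes $t_{12}$, and every such client lies above both $u_1$ and $u_2$.
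- **(F2)** For a test, $P$ has four linear unit names. The clients that pass it depend only on the sequences in which $P$ can use these names. So tests determine only finitely many sets of clients.
- **(F3)** For a point, the observers it satisfies depend only on the family of sets of labels that enable $P$ to answer. This family is upward closed and does not contain $\emptyset$. There are five such families, so points determine at most five sets of observers.
- **(F4)** Let $o_i$ send label $i$ and fire on the answer. Some points satisfy $o_i$ and some do not. Closing off the name on which it fires gives $u_i$.

**Proof of Theorem 15 for the arrow.** Suppose $C\simeq X_\multimap$. By (F1) and Lemma 16, $C$ has exactly two kinds and is not a single linear port. A non-linear port would contradict (F2), through the tests that wait for $n$ messages. So $C$ has two linear ports $c_1,c_2$, with one kind $\kappa_i$ each, and $u_i$ is equivalent to $u_{\kappa_i}$.

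No message on $c_2$ appears in any run of $o_1$ with a point $q$. Otherwise, close off the port $c_2$ of $q$ and add an input at $c_2$ that fires. The resulting test is passed by $u_1$ and not by $u_{\kappa_1}$, a contradiction. The same holds with the indices exchanged.

Take a point satisfying $o_i$, and close off the other channel both in that point and in $o_i$. We obtain a point $q_i$ and an observer $o'_i$ that use only the channel $c_i$, and $q_i$ satisfies $o'_i$. The point $\mathbf 0$ does not satisfy $o'_i$, since otherwise every point would satisfy $o_i$. This determines the following table.

| | $o'_1$ | $o'_2$ | $o'_1\mid u_{\kappa_2}$ | $u_{\kappa_1}\mid o'_2$ |
|---|---|---|---|---|
| $\mathbf 0$ | no | no | no | no |
| $q_1$ | yes | no | yes | no |
| $q_2$ | no | yes | no | yes |
| $q_1\mid q_2$ | yes | yes | yes | yes |
| $c_2(z).q_1$ | no | no | yes | no |
| $c_1(z).q_2$ | no | no | no | yes |

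The six rows are distinct, contradicting (F3). ∎

## 7 Related Work

The calculus, the wire law, the category $\mathbf{Proc}^-$ and its structure on strict types are due to Sakayori, Sangiorgi, Castellan and Clairambault [14]. The wire law for O-names goes back to the localised π-calculus [12]. Sakayori and Tsukada [15] obtain identities by a different route, which changes the operational semantics. Relative Seely categories come from concurrent game semantics [2].

Splitting idempotents to turn weak structure into genuine structure is a classical method; see Hayashi [7] and Hoofman [8]. What is specific to AWπ is Lemma 10, which holds for a branching-time equivalence and uses the transmission of input capabilities.

Cofree exponentials were proposed by Lafont [9]. Melliès, Tabareau and Tasson [11] construct them as limits of symmetric tensor powers. Geoffroy, Tasson and Walch [5] characterise them when the finite derelictions are jointly monic. Our proof assumes neither form of finite approximation. It is closer to that of Gowers and Laird [6], who derive cofreeness in games from a final coalgebra for the sequoid together with the Seely isomorphism. Lemma 12 plays the role of finality here.

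Unique solution of equations is Milner's technique [13]. Durier, Hirschkoff and Sangiorgi [3] extend it to non-sequential equations for labelled bisimilarity, under conditions on divergence. The unfolding argument in Section 4.2 follows their pattern, with the meter supplying the bound that is needed in closed contexts. The idea of representing integers by branching over finitely many barbs is due to Fournet and Gonthier [4]. We could not pass through the labelled bisimilarity of [14], because its completeness is proved only for image-finite processes, whereas a comonoid morphism may be any negative process.

## A Additional material for Section 3

**Proof of Lemma 2.** Let $U\to U'$ be one of the listed steps. No other reduction can consume its redex. This is clear for $\mathsf{let}$ and $\mathsf{case}$. A linear channel has at most one message and one receiver. A replicated input persists, and it is the only receiver on its channel.

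So any other reduction $U\to U''$ closes to a diamond $U'\to W$, $U''\to W$, in which the second step is again of a listed form. Barbs are never consumed. Hence the pairs $(U,U')$, together with their inverses and $\equiv$, form a barbed bisimulation. ∎

**Proof of Lemma 1.** For the forward direction, realise $\sigma$ by the context $(\nu k)(\bar k\langle\sigma\tilde x\rangle\mid k(\tilde x).[\cdot])$, with $k$ linear, and apply Lemma 2.

For the converse, consider closed contexts $D$ with any number of holes, each carrying a well-typed substitution. Let $\mathcal R$ relate $D[P]$ to $D[Q]$ whenever all holes of $D$ are guarded. Related processes have the same barbs.

A reduction of $D[P]$ has the form $D[P]\to D'[P]$, and then $D[Q]\to D'[Q]$. Let $D''$ be $D'$ with its unguarded holes filled by the corresponding instances of $P$. Then $D'[P]=D''[P]$. Applying the hypothesis to one unguarded hole at a time gives $D''[Q]\approx D'[Q]$.

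Thus, if $U\mathrel{\mathcal R}W$ and $U\to U'$, then $W\Rightarrow W'$ with $U'\mathrel{\mathcal R}\approx W'$. By induction on the number of steps, the same holds for $U\Rightarrow U'$. The symmetric statement follows by filling with $Q$. Hence ${\approx}\mathcal R{\approx}$, with its inverse, is a barbed bisimulation.

Finally, the hole of a closing context is either guarded, and then $\mathcal R$ applies, or unguarded, and then the hypothesis applies. ∎

**Proof of Lemma 3.** (1) Relate all such pairs, and add $\equiv$. The wire owns $a$, so $a$ is not free in $Q$.

A reduction of $Q$ on the left is copied on the right. A forwarding step replaces $\bar a\langle v\rangle$ by $p\langle v\rangle$, which leaves the right-hand side unchanged. If the wire is linear, this step consumes both the wire and the only occurrence of $\bar a$, and the two sides become structurally congruent.

A reduction or a barb on the right may use a message at $p$ that is a message at $\bar a$ on the left. The left-hand side then forwards this message first. In all other cases it copies the step directly.

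(2) Apply Lemma 1 and (1).

(3) In a closing static context, $a$ is bound together with a companion $\bar a$. The left-hand side becomes
$$(\nu a)(\nu b)(\nu\tilde c)(a\triangleright\bar b\mid P\sigma\mid R),$$
where neither $a$ nor $\bar b$ occurs in $P\sigma\mid R$. By (1), this is bisimilar to $(\nu b)(\nu\tilde c)(P\sigma\mid R)\{\bar b/\bar a\}$. Renaming the bound pair $b,\bar b$ to $a,\bar a$ gives the right-hand side in the same context. ∎

**Proof of Lemma 4.** Place the two sides in a closing static context. On the left, $Q$ has no reduction and emits nothing. It can receive nothing either, since every output at a companion of $\tilde b$ is guarded. So both sides have only the reductions of the context and the input at $a$. After that input they are structurally congruent. Lemma 1 concludes. ∎

**Proof of Lemma 5.** For closing static $E$, relate $E[B']$ to $E[W\mid\mu]$. Here $B'$ is a state of the buffer, $\mu$ is the parallel composition of its pending messages, and $W$ consists of the wires $a_i\triangleright p_i$, minus the linear ones already used.

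Releasing a message moves it into $E$ on both sides and preserves the relation. A reduction of $E$ is copied. An internal step of $B'$ needs no answer. A delivery at $a_i$ is possible on both sides or on neither, and it adds the same pending message.

A reduction or barb that uses an unguarded message of $B'$ is matched after releasing that message. One that uses a message of $\mu$ is matched after $B'$ has made that message unguarded and released it. So the relation is a barbed bisimulation, and Lemma 1 concludes. ∎

## B Additional material for Section 4

**Proof of Lemma 8.** For (2), let the loop finish its current round and then consume $\mathsf{show}$.

For (3), the statement about reductions is immediate, and a running process has no barb in $\Omega$. The consumption of $\mathsf{halt}$ or $\mathsf{show}$, and the steps it causes, produce only private messages and barbs in $\Omega$. These steps can be omitted from any run that leads to another barb.

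For (4), $\mathit{Met}^\circ$ always accepts messages at $a$, and its only outputs at free names are received values sent on $\bar b$. It can emit any pending value by finishing its current round and then selecting that value. So it is a buffer.

For (1), the status of a metered process can be read from its weak barbs.

- It is running if and only if it has both $\omega_h$ and $\omega_s$.
- It is showing if and only if it lacks $\omega_h$, has $\omega_s$, and has one of $\omega_0,\omega_1,\omega_2$.

Both properties are therefore invariant under $\approx$.

To compare counts, let $\approx_\Omega$ be barbed bisimilarity with only the barbs in $\Omega$ observed. It contains $\approx$. Let $L_n^j$ consist of a message on the name $\bar l_j$ created at count $n$, together with the replicated inputs created up to that count. Then $L_0^j$ has the single weak barb $\omega_j$. Up to inert steps and unused components, $L_{n+1}^j$ is $L_n^{j+1}\oplus L_n^{j+2}$.

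*Claim. If $i\ne j$, no reduct of $L_n^i$ is $\approx_\Omega$ to $L_n^j$.*

For $n=0$ the weak barbs differ. Suppose that some reduct of $L_{n+1}^i$ is bisimilar to $L_{n+1}^j$. Since $L_{n+1}^j$ reduces to $L_n^i$, some reduct $Z$ of $L_{n+1}^i$ is bisimilar to $L_n^i$. There are two cases.

- If $Z$ has made the choice, it is a reduct of $L_n^{i'}$ for some $i'\ne i$.
- If it has not, it reduces to $L_n^{i+1}$. Then $L_n^i$ has a reduct bisimilar to $L_n^{i+1}$.

Both cases contradict the induction hypothesis, which proves the claim.

For $n'>n$, the process $L_{n'}^0$ reduces to some $L_{n+1}^j$, and hence to $L_n^1$ or $L_n^2$. By the claim, no reduct of $L_n^0$ is bisimilar to $L_{n'}^0$.

Once $\mathsf{show}$ has been consumed, the rest of the system has no influence on the barbs in $\Omega$. So a showing process of count $n$ is $\approx_\Omega$ to $\omega_s\langle\rangle\oplus L_n^0$.

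Let two showing processes of counts $n'$ and $n$ be bisimilar. The move of the first to $L_{n'}^0$ is matched by a state without the weak barb $\omega_s$, that is, by a reduct of $L_n^0$. Hence $n'\le n$, and by symmetry $n'=n$.

Finally, let $U\approx W$ be running, and let $n$ be the count of $U$. By (2), $U$ reduces to a showing process of count $n$. So $W$ does too, and its count is at most $n$. By symmetry the two counts are equal. ∎
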